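# A short proof of the classification of singular loci of surfaces with two circles through each point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubbes classified the singular loci of real surfaces in the Möbius quadric that contain two circles through a general point. We prove the whole theorem directly, using only textbook algebraic geometry. The possible degrees follow from the Hodge index theorem and a parity argument. The singular locus in degree eight is then found by linear algebra. The proof also identifies which surfaces have each of the five singular types, and confirms two conjectures from Lubbes' paper.

## 1. Statement and context

Let $\mathbb S^3\subset\mathbb P^4$ be the quadric
$$\langle x,x\rangle:=-x_0^2+x_1^2+x_2^2+x_3^2+x_4^2=0.$$
It contains no plane and no real line. Varieties are complex, *real* means invariant under complex conjugation, and surfaces are irreducible. A *circle* is a smooth real conic in $\mathbb S^3$ with real points. A real surface $X\subset\mathbb S^3$ with Zariski dense real points is *celestial* if at least two circles in $X$ pass through a general real point.

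On $P=\mathbb P^1\times\mathbb P^1$, let $\ell_0$ and $\ell_1$ be the classes of $F_s=\{s\}\times\mathbb P^1$ and $G_t=\mathbb P^1\times\{t\}$. Given a birational morphism $\varphi\colon P\to X$, the *class* $[Z]$ of a curve $Z\subset X$ is the class of the reduced one-dimensional part of $\varphi^{-1}(Z)$.

The following is [L1, Theorem 1], with the definition of the singular types written out.

**Theorem.** *Let $X\subset\mathbb S^3$ be a celestial surface.*

**(a)** *$\deg X\in\{2,4,8\}$.*

**(b)** *If $\deg X=4$, then $X$ has at most four singular points, and at most two of them are real.*

**(c)** *If $\deg X=8$, there is a real birational morphism $\varphi\colon P\to X$ with the following properties.*

1. *Hyperplane sections pull back to the class $2\ell_0+2\ell_1$. Exactly two circles pass through a general real point, and their classes are $\ell_0$ and $\ell_1$.*
2. *$\operatorname{Sing}X=L\cup\bar L\cup R\cup\bar R\cup V$. Here $L,\bar L$ are non-real lines of class $\ell_0$, and $R,\bar R$ are non-real lines of class $\ell_1$. The four lines either are concurrent at a real point $v$, or form a skew quadrilateral $L,R,\bar L,\bar R$ with non-real corners. The curve $V$ is given by one row of the table, and there are no further incidences.*
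3. *The multiplicity of $X$ is $4$ at $v$, $3$ at the corners, and $2$ at every other singular point.*
4. *If $C$ is a circle through a general real point and $Z$ is a component of $\operatorname{Sing}X$, then $|C\cap Z|=[C]\cdot[Z]$.*

| Type | Lines | $V$ | Class | Incidences |
|---|---|---|---|---|
| D1 | concurrent | rational quartic, singular exactly at $v$ | $2\ell_0+2\ell_1$ | passes through $v$ |
| D2 | concurrent | two circles | $\ell_0+\ell_1$ each | they meet at $v$ and at one other real point |
| D3 | skew | rational normal quartic | $2\ell_0+2\ell_1$ | passes through the four corners |
| D4 | skew | two circles | $\ell_0+\ell_1$ each | one through each pair of opposite corners; they meet at one real point |
| D5 | skew | one circle | $\ell_0$ or $2\ell_0$ | meets each of $R,\bar R$ at one non-real point, not a corner |

### Previous work

Parts (a) and (b) come from Lubbes' lattice classification [L2], which builds on Schicho's classification of surfaces with several families of conics [S]. Skopenkov and Krasauskas [SK] proved that a celestial surface of degree eight is Möbius equivalent to a sum of two circles in $\mathbb R^3$ or to a product of two circles of pure unit quaternions. Frischauf, Lubbes and Schröcker [FLS] reproved (a) and the decomposition into two circles, starting from [S].

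The only proof of (c) that I know is the one in [L1]. It takes [S], [FLS] and [L3] as input. It then analyses the Néron–Severi lattices of projections of $X$ of degrees 4, 5 and 6, distributes a sectional delta invariant over the possible singular components case by case, and finally recovers their classes.

### What is new

The proof below uses none of these results. It needs no theory of del Pezzo surfaces and no enumeration of candidate configurations. There are three main simplifications.

* A parity lemma excludes degree 6 and shows that quartics have isolated singularities. With the Hodge index theorem, it replaces the classification results.
* The four double lines and the decomposition into two circles follow from short matrix arguments.
* Multiplicities are lengths of fibres of $\varphi$, and these are found by linear algebra. In particular, in types D3 and D4 the curve $V$ is an explicit hyperplane section of a Veronese surface.

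The plan of passing from four double lines to a sum or a product is taken from [FLS], as is the use of divisibility of quaternionic products in Lemma 5. Delta invariants of hyperplane sections are used in [L1, L3]. The eigenvector argument for (b) is the classical method for pencils of quadrics.

The proof also gives the following.

**Supplement.** *In degree eight, a sum of two circles has type D2 if the radii are equal, and D1 otherwise. A product of two circles has type D5 if one of them is great, D4 if the radii are equal, and D3 otherwise.*

The statement on sums and the implication "great $\Rightarrow$ D5" are in [L1]. To my knowledge the rest is new.

### Tools

We use resolution of singularities, Bertini's theorem, and the basic theory of surfaces [H, Ch. V]. We also use two standard facts.

**(K)** Every surface in $\mathbb S^3$ is cut out, as a scheme, by one form. If this form has degree $k$, the surface has degree $2k$ [H, Ex. II.6.5].

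**(M)** Let $\varphi\colon Y\to X$ be a finite birational morphism from a smooth surface, with $d\varphi\ne0$ at every point. Then the multiplicity of $X$ at $p$ is the length of the scheme $\varphi^{-1}(p)$.

Fact (M) follows from the projection formula [F, §4.3], which expresses the multiplicity as the sum of the Samuel multiplicities of the ideals $\mathfrak m_p\mathcal O_{Y,y}$ over $y\in\varphi^{-1}(p)$. Since $d\varphi\neq0$, each ideal is $(\sigma,\tau^k)$ in suitable local coordinates, so its multiplicity is its colength.

## 2. A parity lemma, and part (b)

**Lemma 1.** *Let $X\subset\mathbb S^3$ be a real surface of degree $2k$. Let $D$ be a general hyperplane section, of geometric genus $\gamma$. Then the sum of the delta invariants of the singular points of $D$ is $\delta=(k-1)^2-\gamma$, and $\delta$ is even.*

*Proof.* By (K), $D$ is an integral curve of bidegree $(k,k)$ on a smooth quadric surface, so its arithmetic genus is $(k-1)^2$. The real hyperplanes close to $x_0=0$ are Zariski dense among all hyperplanes. We may therefore take $D$ real and without real points. Its singular points then come in conjugate pairs. ∎

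*Proof of (b).* Here $k=2$, so $\delta\le1$, and hence $\delta=0$. Thus $D$ is smooth and $\operatorname{Sing}X$ is finite.

By (K), $X$ is given by $\langle x,x\rangle=\langle Tx,x\rangle=0$ with $T$ self-adjoint. By the Jacobian criterion, its singular points are the isotropic eigenvectors of $T$. As there are finitely many, each eigenspace $E$ has dimension at most 2 and contributes at most $\dim E$ singular points.

Five singular points would force $\mathbb C^5$ to be the orthogonal direct sum of the eigenspaces. One eigenspace would then be one-dimensional and non-isotropic, and would contribute nothing. So there are at most four.

Two distinct real points of $\mathbb S^3$ are never orthogonal. Hence all real singular points lie in one eigenspace, and there are at most two. ∎

## 3. Part (a) and the morphism $\varphi$

The degree of $X$ is even by (K). From now on, $X$ is celestial and $\deg X>4$.

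Let $\pi\colon Y\to X$ be the minimal resolution, which is real, and let $H$ be the pullback of the hyperplane class. Choose a nonempty Euclidean open subset $\Omega$ of the smooth real locus of $X$ in which every point lies on two circles. A circle meeting $\Omega$ lifts to a smooth rational curve $C\subset Y$ with $H\cdot C=2$.

First, $H^1(\mathcal O_Y)=0$. Otherwise $Y$ has a nonzero holomorphic 1-form $\omega$, and $\omega(p)\ne0$ for some $p\in\Omega$. There is only one integral curve of $\omega=0$ through $p$. But $\omega$ restricts to zero on both circles through $p$, since they are rational.

There are only countably many curves of negative self-intersection on $Y$, since each is alone in its numerical class. Choose $p\in\Omega$ on none of them, and let $C,C'$ be the lifts of two circles through $p$. The Hodge index theorem gives
$$C^2\,H^2\le4,\qquad C'^2\,H^2\le4,\qquad (C+C')^2\,H^2\le16 .$$
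Since $H^2>4$ and $C\cdot C'\geq1$, we get $C^2=C'^2=0$ and $C\cdot C'=1$.

The sequence $0\to\mathcal O_Y\to\mathcal O_Y(C)\to\mathcal O_C\to0$ now shows that $|C|$ is a real pencil without base points. The same holds for $|C'|$. Together they define a real morphism $\rho\colon Y\to P$ of degree $C\cdot C'=1$, which is therefore a composition of blow-ups. If $E_i$ are the total exceptional classes, then
$$H=\rho^*(2\ell_0+2\ell_1)-\sum m_iE_i,\qquad m_i\ge0,\qquad \deg X=8-\sum m_i^2 .$$

Suppose $\deg X=6$. Then every $m_i$ is 0 or 1, so $H\cdot(H+K_Y)=\sum m_i(1-m_i)=0$. A general hyperplane section thus has geometric genus 1, and $\delta=4-1=3$. This contradicts Lemma 1. Hence $\deg X=8$, which proves **(a)**.

Now all $m_i$ vanish. So $\pi=\varphi\circ\rho$, where $\varphi\colon P\to X$ is birational and is given by five real forms of bidegree $(2,2)$ without common zero. It is finite because $2\ell_0+2\ell_1$ is ample. Also $\gamma=1$ and $\delta=8$.

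## 4. The four double lines

**Lemma 2.** *There is a non-real $s_0$ such that $\varphi$ maps $F_{s_0}$ and $F_{\bar s_0}$ two-to-one onto lines. Every other $F_s$ is embedded as a conic.*

*Proof.* Write $\varphi(s,t)=M(s)\,(1,t,t^2)^{\mathsf T}$, where $M$ is a real $5\times3$ matrix of binary quadratic forms. The quadratic form $y\mapsto\langle M(s)y,M(s)y\rangle$ vanishes on the conic $y_1^2=y_0y_2$. Hence
$$\langle M(s)y,M(s)y\rangle=h(s)\,(y_1^2-y_0y_2)\tag{1}$$
for a real binary quartic $h$.

If $h(s)\ne0$, then $M(s)$ is injective and $F_s$ is embedded as a conic. If $h(s)=0$, the image of $M(s)$ defines a linear subspace of $\mathbb S^3$. This subspace is not a point, because $\varphi$ is finite. So it is a line, and $F_s$ covers it twice. As $\mathbb S^3$ has no real lines, $h$ has no real zeros.

Let $h(s_0)=0$ and $0\ne y\in\ker M(s_0)$. Then $y_1^2\ne y_0y_2$, because $\varphi$ has no base points. The left side of (1) vanishes at least doubly at $s_0$, and hence so does $h$. The zeros of $h$ are therefore exactly $s_0$ and $\bar s_0$. ∎

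The same holds for the curves $G_t$, with special values $t_0,\bar t_0$.

This gives (c1) and (c4). A circle through a smooth point of $X$ lifts birationally to a curve of class $\alpha\ell_0+\beta\ell_1$ with $2\alpha+2\beta=2$, so it comes from some $F_s$ or $G_t$. Conversely, a smooth real point has a single preimage $(s,t)$, which is real, and $\varphi(F_s)$ and $\varphi(G_t)$ are two circles through it. Finally, a general $F_s$ is embedded, so for each curve $Z\subset X$ we have
$$|\varphi(F_s)\cap Z|=|F_s\cap\varphi^{-1}(Z)|=\ell_0\cdot[Z],$$
and likewise for $G_t$.

It remains to prove (c2) and (c3). Put $L=\varphi(F_{s_0})$ and $R=\varphi(G_{t_0})$. Let $q(s)$ and $r(t)$ be real quadratic forms with zeros $s_0,\bar s_0$ and $t_0,\bar t_0$. The curve $\Gamma=\{qr=0\}\subset P$ has four components and four nodes. The nodes show that each of $L,\bar L$ meets each of $R,\bar R$.

**Lemma 3.** *The four lines are distinct and lie in a real hyperplane $\Pi$. Either they are concurrent at a real point $v$ and $\Pi$ is tangent to $\mathbb S^3$ at $v$, or they form a skew quadrilateral and $\Pi\cap\mathbb S^3$ has no real points.*

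*Proof.* No line in $\mathbb S^3$ is real, so $L\ne\bar L$ and $R\ne\bar R$. Suppose $L\in\{R,\bar R\}$. A general hyperplane section then has at least four branches at its point on $L$, and likewise at its point on $\bar L$. This gives $\delta\ge2\binom42=12$, whereas $\delta=8$. So the lines are distinct.

Suppose $L$ and $\bar L$ meet, necessarily at a real point $v$. Their plane meets $\mathbb S^3$ only in $L\cup\bar L$. So $R$ and $\bar R$, which meet both, pass through $v$. All four lines then lie in the tangent hyperplane at $v$.

Otherwise $L$ and $\bar L$ span a real hyperplane $\Pi$, which contains $R$ and $\bar R$. The quadric $\Pi\cap\mathbb S^3$ contains skew lines, so it is smooth, with $L,\bar L$ in one ruling and $R,\bar R$ in the other. Thus conjugation preserves each ruling. A real point would therefore lie on a real line, which is impossible. ∎

The equation of $\Pi$ pulls back to a nonzero $(2,2)$-form vanishing on $\Gamma$, which we may take to be $qr$. Hence $X\cap\Pi$ is the union of the four lines, and their classes are as stated in (c2).

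**Lemma 4.** *Suppose that at each node of $\Gamma$ at least one of the two double covers is unramified. Then the multiplicity of $X$ at any point is the length of its fibre. It is $4$ at $v$, $3$ at the corners, and $2$ at the other points of the four lines.*

*Proof.* Every point of $P$ other than a node lies on an embedded $F_s$ or $G_t$. With the hypothesis, this gives $d\varphi\ne0$ everywhere, so (M) applies.

For $p\in X\cap\Pi$, the fibre is a subscheme of $\Gamma$. A smooth point of $\Gamma$ over $p$ contributes its ramification index to the length.

At a node over $p$, write $\Gamma=\{\sigma\tau=0\}$, and let $k,l$ be the ramification indices of the two branches. Their image lines are distinct. So the linear forms vanishing at $p$ are spanned by those vanishing on both lines, one vanishing only on the first, and one vanishing only on the second. The ideal of the fibre is therefore $(\sigma\tau,\sigma^k,\tau^l)$, of colength $k+l-1$.

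If $p$ lies on $j$ of the lines, the total length is thus $2j$ minus the number of nodes over $p$. In the three cases this is $8-4$, $4-1$ and $2-0$. ∎

In each case of Lemma 3, we now check the hypothesis of Lemma 4 and find the points outside $\Pi$ whose fibre has length greater than one.

## 5. Concurrent lines: types D1 and D2

All four nodes map to $v$. Each component of $\Gamma$ thus has two distinct points over $v$ and is unramified at both. So Lemma 4 applies.

Move $v$ to $(1:0:0:0:1)$. The stereographic projection $(x_1,x_2,x_3)/(x_0-x_4)$ identifies $\mathbb S^3\setminus\Pi$ with $\mathbb C^3$. It turns $\varphi$ into $N/(qr)$, where $N$ is a real vector of $(2,2)$-forms vanishing at the four nodes.

Evaluation at the nodes is the tensor product of two surjections, whose kernels are spanned by $q$ and by $r$. Hence $N=\tilde a(s)r(t)+q(s)\tilde b(t)$ with real quadratic $\tilde a,\tilde b$. So
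$$\varphi(s,t)=a(s)+b(t),\qquad a=\tilde a/q,\quad b=\tilde b/r .$$
By Lemma 2, real curves $F_s$ and $G_t$ are embedded as circles, and these miss $v$. So $a$ and $b$ parametrize isomorphically two complexified Euclidean circles $A,B\subset\mathbb C^3$, and $P\setminus\Gamma=A\times B$. The planes of $A$ and $B$ are not parallel, since $X$ lies in no hyperplane.

After a translation, both circles are centred at the origin. Let their radii be $\alpha$ and $\beta$. Choose orthonormal bases $(e_1,e_2)$ and $(e_1,e_3)$ of their planes. If $a+b=y_1e_1+y_2e_2+y_3e_3$, then $a=ze_1+y_2e_2$ and $b=(y_1-z)e_1+y_3e_3$ for some $z$. The fibre is thus defined by
$$z^2=\alpha^2-y_2^2,\qquad (z-y_1)^2=\beta^2-y_3^2 .$$
Its length is at most 2, with equality exactly when these two monic quadratics in $z$ coincide. So the singular locus outside $\Pi$ consists of double points and is the conic
$$y_1=0,\qquad y_2^2-y_3^2=\alpha^2-\beta^2 .$$
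Its preimage is the curve $a\cdot e_1+b\cdot e_1=0$, of class $2\ell_0+2\ell_1$. Let $V$ be the closure of the conic in $\mathbb S^3$.

**If $\alpha\ne\beta$,** the conic is a hyperbola. Parametrize it as $y/w$, with a vector $y$ and a scalar $w$ of degree 2. Then $V$ is parametrized by
$$(y\cdot y+w^2:2wy:y\cdot y-w^2).$$
The asymptotic directions are real, so $y\cdot y\neq0$ at the two zeros of $w$. Both zeros therefore map to $v$. Thus $V$ is a rational quartic, singular exactly at $v$, and it meets $\Pi$ only there. This is **D1**.

**If $\alpha=\beta$,** the conic consists of the two real lines $y_2=\pm y_3$ in the plane $y_1=0$. So $V$ consists of two circles meeting at $v$ and at the origin. Over each of them $a$ and $b$ determine one another, so each has class $\ell_0+\ell_1$. This is **D2**.

## 6. Skew lines: types D3, D4 and D5

Move $\Pi$ to $x_0=0$ by a Möbius transformation. Regard $(x_1,\dots,x_4)$ as an element of the complexified quaternions $\mathbb H\otimes\mathbb C\cong\operatorname{Mat}_2(\mathbb C)$. The quaternion conjugate $g^*$ is the adjugate matrix, and the norm $gg^*$ is the determinant. Then $\varphi=(qr:Q)$, where $Q$ has real quaternion coefficients and $\det Q=q^2r^2$.

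### 6.1. The product decomposition

**Lemma 5.** *$Q/(qr)=a(s)\,b(t)$, where $a$ and $b$ parametrize circles of unit quaternions isomorphically.*

*Proof.* In one ruling of the quadric $\det=0$, each line consists of the matrices with a given kernel. After interchanging $s$ and $t$ if necessary and choosing a basis, we may assume that the matrices in $R$ have second column zero. So $Q=(f_1,(t-t_0)f_2)$ with polynomial columns $f_1,f_2$.

Since $\det Q$ vanishes doubly at $t_0$, the columns $f_1(s,t_0)$ and $f_2(s,t_0)$ are proportional. Both are quadratic in $s$, and the first vanishes nowhere on $\mathbb P^1$ because $\varphi$ has no base points. Hence $f_2(s,t_0)=\varepsilon f_1(s,t_0)$ with $\varepsilon$ constant. This means that
$$Q(s,t)=Q_1(s,t)\begin{pmatrix}1&\varepsilon(t-t_0)\\0&(t-t_0)^2\end{pmatrix}$$
for a polynomial matrix $Q_1$.

Fix a real $s_1$. The right factor does not depend on $s$, so its determinant $(t-t_0)^2$ divides $Q(s,t)Q(s_1,t)^*$. This product has real quaternion coefficients and degree at most 4 in $t$. It is therefore $r(t)^2$ times a function of $s$.

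Put $b(t)=Q(s_1,t)/(q(s_1)r(t))$. We have shown that $a=\frac{Q}{qr}\,b^{-1}$ depends only on $s$. By Lemma 2, $a$ and $b$ parametrize circles isomorphically. ∎

A circle of unit quaternions is orthogonal to some real unit quaternion. Multiplying $a$ on the left and $b$ on the right by constants, which rotates $X$, we may therefore assume that both circles consist of pure quaternions.

We identify pure quaternions with vectors in $\mathbb C^3$. Then $ab=-a\cdot b+a\times b$, where the dot product is bilinear. Now $P\setminus\Gamma=A\times B$, where
$$A=\{a\cdot a=1,\ a\cdot n=c\},\qquad B=\{b\cdot b=1,\ b\cdot m=d\},$$
with real unit vectors $n,m$ and $0\le c,d<1$.

We cannot have $c=d=0$, since $(a,b)$ and $(-a,-b)$ would then always have the same image. The Möbius transformation $g\mapsto g^*$ sends $ab$ to $ba$, so it interchanges the roles of $A$ and $B$. We may thus assume $d\ne0$.

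Let $a_\pm$ and $b_\pm$ represent the points at infinity of $A$ and $B$. They are the isotropic directions orthogonal to $n$ and to $m$, respectively. The corners are the four products $a_\pm b_\pm$, which are nonzero because $\varphi$ has no base points. An isotropic vector has square zero, so these four directions are distinct. In particular,
$$n\times m\ne0,\qquad n\cdot b_\pm\ne0,\qquad m\cdot a_\pm\ne0.\tag{2}$$

We check the hypothesis of Lemma 4. After scaling $b_\pm$, the circle $B$ is parametrized by $\tau^{-1}b_++dm+\tau b_-$. The double covers of $L$ and $\bar L$ are then
$$\tau\mapsto a_\pm(b_++\tau dm+\tau^2b_-).$$
Ramification at $\tau=0$ would mean $a_\pm(dm-\lambda b_+)=0$ for some $\lambda$. This is impossible, because $dm-\lambda b_+$ has norm $d^2\ne0$ and is invertible. The same holds at $\tau=\infty$. So Lemma 4 applies.

Now let $g=y+x$ be a point of $\mathbb S^3\setminus\Pi$, with scalar part $y$ and vector part $x$, so that $y^2+x\cdot x=1$. Its fibre consists of the $a\in A$ for which
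$$a^{-1}g=-ag=a\cdot x-ya-a\times x$$
lies in $B$. As a scheme, the fibre is therefore cut out on the sphere $a\cdot a=1$ by the linear equations
$$a\cdot n=c,\qquad a\cdot x=0,\qquad a\cdot(ym+x\times m)=-d.\tag{3}$$
The fibre is finite, so these equations define at most a line, and its length is at most 2. Hence all singular points outside $\Pi$ are double points. They are the $g$ for which (3) defines a line with non-isotropic direction.

### 6.2. The case $c=0$

If $x\notin\mathbb Cn$, the first two equations of (3) define a line through the origin, and the third leaves at most one point of it.

If $x=\lambda n$, then (3) defines a line with direction $y\,n\times m+\lambda\,n\times(n\times m)$. This vector has norm $(y^2+\lambda^2)|n\times m|^2=|n\times m|^2\ne0$.

So the singular locus outside $\Pi$ is the great circle $\{y+\lambda n: y^2+\lambda^2=1\}$. Let $V$ be its closure.

Since $(a\times b)\times n=-(b\cdot n)\,a$, we have $ab\in V$ exactly when $b\cdot n=0$. The preimage of $V$ outside $\Gamma$ therefore comes from one or two of the curves $G_t$, with $t\neq t_0,\bar t_0$. In particular, $V$ meets $\Pi$ in one point of $L$ and one point of $\bar L$.

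These points are $n\pm\sqrt{-1}$. A corner is annihilated by right multiplication with $b_+$ or $b_-$. Our two points are not, since the scalar part of such a product is $-n\cdot b_\pm\ne0$ by (2). After interchanging the two factors of $P$, this is **D5**.

### 6.3. The case $c\neq0$

Put $u=n/c$ and $w=m/d$. The equations (3) become
$$a\cdot u=1,\qquad a\cdot x=0,\qquad a\cdot z=0,\qquad\text{where } z=u+yw+x\times w.\tag{4}$$

**The curve $V$.** For $\xi\in\mathbb C^3$, put $U=u\times\xi$ and $W=w\times\xi$. Write $\xi=\lambda u+\mu w+\kappa e$ with $e=u\times w$. Expanding, and using $U\times W=(e\cdot\xi)\,\xi$, we get
$$
\begin{aligned}
U\cdot U&=|e|^2\,(\mu^2+\kappa^2|u|^2),\\
W\cdot W&=|e|^2\,(\lambda^2+\kappa^2|w|^2),\\
UW&=|e|^2\,(\lambda\mu-\kappa^2\,u\cdot w+\kappa\,\xi).
\end{aligned}\tag{5}
$$
The six coordinates of these expressions form a basis of the quadratic forms in $\lambda,\mu,\kappa$. So they define a Veronese embedding $\mathbb P^2\to\mathbb P^5$. Its hyperplane section $U\cdot U=W\cdot W$ is the image of the conic
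$$K:\quad\lambda^2-\mu^2=(|u|^2-|w|^2)\,\kappa^2 .$$
Hence $\nu(\xi)=(U\cdot U:UW)$ embeds $K$ in $\mathbb S^3$. Put $V=\nu(K)$.

The curve $V$ meets $\Pi$ exactly in the four corners. Indeed, if $U\cdot U=W\cdot W=0$, then $UW\ne0$. So $U$ and $W$ are nonzero multiples of some $a_\pm$ and $b_\pm$, and $\nu(\xi)$ is a corner. Conversely, $\xi=a_+\times b_+$ gives $U=(u\cdot b_+)a_+$ and $W=-(w\cdot a_+)b_+$. So $\nu(\xi)$ is the corner $a_+b_+$, and likewise for the other signs.

**Outside $\Pi$, the singular locus is $V$.** If $x\in\mathbb C\xi$, then
$$z\times\xi=U+yW-W\times x=U+Wg^*.$$
So, provided $\xi\neq0$ and $x\in\mathbb C\xi$,
$$z\in\mathbb C\xi\iff Ug=-W.\tag{6}$$

Suppose $g$ is singular. Then $x$ and $z$ are linearly dependent, since otherwise (4) has at most one solution. Both are thus multiples of some $\xi\ne0$, and $Ug=-W$ by (6). Taking norms gives $\xi\in K$. Multiplying on the left by $U$ gives $(U\cdot U)\,g=UW$. The expressions (5) do not all vanish, so $U\cdot U\neq0$ and $g=\nu(\xi)$.

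Conversely, suppose $g=\nu(\xi)\notin\Pi$. Then $x\in\mathbb C\xi$ by (5). Also $Ug=-W$, so $z\in\mathbb C\xi$ by (6). Hence (4) holds on the line $a\cdot u=1$, $a\cdot\xi=0$, whose direction $U$ is not isotropic. So $g$ is singular, and its fibre is
$$\{a\in A: a\cdot\xi=0\}.\tag{7}$$

**Classes.** Let $K'$ be a component of $K$. By (7), for general $a\in A$ the points of $\{a\}\times B$ over $\nu(K')$ correspond bijectively to the points of $K'$ on the line $a^\perp\subset\mathbb P^2$.

This line is transversal to $K$ for general $a$, because it is so for $a=a_+$. Indeed, $a_+^\perp$ contains the two distinct points $a_+\times b_\pm$ of $K$, and it is not a component of $K$, since $K$ contains no non-real line. So there are $\deg K'$ such points. By the symmetry between $A$ and $B$,
$$[\nu(K')]=(\deg K')(\ell_0+\ell_1).$$

**If $c\ne d$,** the conic $K$ is smooth. Then $V$ is a rational normal quartic of class $2\ell_0+2\ell_1$ through the four corners. This is **D3**.

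**If $c=d$,** then $K$ consists of the real lines $\lambda=\pm\mu$. So $V$ consists of two circles of class $\ell_0+\ell_1$, which meet only at the real point $\nu(e)$. Each circle meets $\Pi$ in a pair of conjugate, hence opposite, corners. This is **D4**.

The radii of $A$ and $B$ are $\sqrt{1-c^2}$ and $\sqrt{1-d^2}$. The Theorem and the Supplement are proved. ∎

## 7. Two conjectures

Conjecture 1 of [L1] states that a surface of type D5 is Möbius equivalent to a surface covered by great circles. Type D5 arose only in §6.2, where all the circles $Ab$ with $b\in B$ real are great. This proves the conjecture.

A real point of $X$ is *visible* if it is non-isolated in almost all real hyperplane sections through it. Conjecture 2 of [L1] states that in type D4 the visible singular locus is not homeomorphic to any of the symbols $\sigma$, $=$ and $-$.

For $\xi=e$, the fibre (7) is the intersection of $A$ with a plane through its axis, so it consists of two distinct real points. The same holds for all real $\xi\in K$ near $e$. These fibres are reduced, so $\varphi$ is an immersion at their points. Thus every real point of $V$ near $\nu(e)$ lies on a smooth real sheet of $X$ and is visible. The visible singular locus therefore has a point at which four arcs meet. None of the three symbols has such a point, which proves the conjecture.
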